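\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Dqc}{\mathbf{D}_{qc}}
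\newcommand{\DLam}{\mathbf{D}(\mathrm{Mod}\textrm{-}\Lambda)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\la}{\longrightarrow}

\begin{document}

\title[Perverse $t$-structures and generic flatness]%
{On compactly generated perverse $t$-structures and the generic flatness problem for noetherian hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a negative answer to the generic flatness problem of Abramovich and Polishchuk. We construct a bounded $t$-structure with noetherian heart on a smooth projective variety, and an object of the induced heart over the affine plane whose fibers leave the heart at a Zariski dense set of points. To this end we study compactly generated $t$-structures on a noncommutative projective space which shift infinitely many finite dimensional representations of $\sltwo\times\sltwo$. We determine which of them restrict to perfect complexes and which have a noetherian heart. As a consequence, the objects of a noetherian heart need not form an open substack of the moduli stack of complexes.
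\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper shows that Grothendieck's generic flatness theorem does not extend from coherent sheaves to noetherian hearts. Over any algebraically closed field of characteristic zero we find a smooth projective variety $X$, a bounded $t$-structure on $\Db(X)$ with noetherian heart $\C$, and a family $\E$ in the induced heart $\C_{\bbA^2}\subseteq\Db(X\times\bbA^2)$, such that the fiber $\E_s$ lies outside $\C$ exactly at the points
\[ s=(-i-2,\,-2^i-2), \qquad i\ge1. \]
These points are Zariski dense in the plane.

\smallskip

The hearts $\C_S\subseteq\Db(X\times S)$ were introduced by Abramovich and Polishchuk~\cite{AP} in order to study families of Bridgeland semistable objects, and the construction was extended in~\cite{Pol,BLMNPS}. In~\cite[Problem 3.5.1]{AP} they asked whether the fibers of an object of $\C_S$ must lie in $\C$ over a non-empty open subset of $S$. Their results give this when $S$ is a curve, and in general they produce a dense set of fibers in $\C$.

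The question matters because it governs whether membership in $\C$ is an open condition, and this is how moduli of objects in $\C$ are shown to be algebraic stacks. It has been answered positively for particular hearts: by Toda~\cite{Toda} on K3 surfaces, by Piyaratne and Toda~\cite{PT} on threefolds, and by Halpern-Leistner and Robotis~\cite{HLR} for stability conditions with a mass-Hom bound. In~\cite{BLMNPS} openness conditions of this kind are imposed as axioms. To our knowledge the problem as posed has remained open.

We use a result of \v{S}\v{t}ov\'\i\v{c}ek and Posp\'\i\v{s}il~\cite{SP}. They show that a compactly generated $t$-structure or co-$t$-structure is the same thing as a preaisle of compact objects. Such a structure can therefore be prescribed freely by generators, for instance by a filtration by supports as in~\cite{AJS}. The real work is then to decide whether compact objects have compact truncations, which they do in~\cite[\S5]{SP} for co-$t$-structures over commutative noetherian rings.

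We treat a similar question for $t$-structures, but with noncommutative supports. On a variety, shifting a closed point $x$ by one step already destroys the noetherian property, because of the chain $\OO_C\subset\OO_C(x)\subset\cdots$ on a smooth curve through $x$. A finite dimensional simple module over a semisimple Lie algebra has no self-extensions, and it can be shifted without this effect. We choose an infinite sequence $V_1,V_2,\dots$ of such modules over $\sltwo\times\sltwo$ with the following two properties.
\begin{enumerate}
\item Each finitely generated module $M$ satisfies $\Ext^j(V_i,M)=0$ for $j\le3$ and all but finitely many $i$.
\item The two-parameter family of Verma modules has, for each $i$, exactly one member $M$ with $\Ext^2(V_i,M)\ne0$.
\end{enumerate}
By (i), all the $V_i$ can be shifted by three steps at once, and the heart stays noetherian. By (ii), each of them then removes one Verma module from the heart.

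Several ingredients are borrowed. The central characters of the $V_i$ form a critically dense set. Such sets were used by Artin, Small and Zhang~\cite{ASZ}, by Rogalski~\cite{Rog} and by Keeler, Rogalski and Stafford~\cite{KRS}, and the last two papers give noetherian graded algebras without generic flatness. Their noncommutative projective schemes have infinite dimensional Ext groups, so they do not embed in $\Db(X)$. Our $t$-structures are analogs of the perverse coherent ones of~\cite{AB}. The passage from a noncommutative space to a variety is due to Orlov~\cite{Orl16}.

\smallskip

Section~\ref{sec:prelim} recalls compactly generated $t$-structures and constant families, and contains a lemma on tilting at infinitely many simple objects. In Section~\ref{sec:reps} we prove (i) and (ii) and move them to a noncommutative projective space. In Section~\ref{sec:perverse} we determine which of the resulting $t$-structures restrict to perfect complexes and which are noetherian. Section~\ref{sec:geom} transfers $t$-structures to a projective variety, and Section~\ref{sec:main} proves the main theorem. There we also explain why the example leaves the case of stability conditions untouched.

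\section{Compact generation and families of $t$-structures}
\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of characteristic zero, varieties are irreducible, and ``almost all'' means all but finitely many. In a triangulated category we write $\Ext^j(A,B)=\Hom(A,\Sigma^jB)$. For a class of objects $\clS$, we denote by $\clS^\perp$ and ${}^\perp\clS$ its Hom-orthogonals and by $\ext\clS$ its closure under extensions and summands. We specify a $t$-structure by its aisle $\U$, so that the heart is $\U\cap(\Sigma\U)^\perp$.

\subsection{Compactly generated $t$-structures}

We start from the following result.

\begin{proposition} \label{prop:SP} \cite[Theorems 3.7 and 4.5]{SP}
Let $\T$ be a compactly generated algebraic triangulated category and $\clS\subseteq\T^c$ a set of compact objects with $\Sigma\clS\subseteq\clS$. Then:
\begin{enumerate}
\item The class ${}^\perp(\clS^\perp)$ is the aisle of a $t$-structure on $\T$. It is the closure of $\clS$ under coproducts, extensions and summands.
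\item ${}^\perp(\clS^\perp)\cap\T^c=\ext\clS$.
\end{enumerate}
\end{proposition}

We call this the $t$-structure \emph{generated} by $\clS$, and we say that it \emph{restricts} to $\T^c$ if truncations of compact objects are compact. By (ii), this happens if and only if $\ext\clS$ is the aisle of a $t$-structure on $\T^c$. For the `if' part, note that a truncation triangle for $\ext\clS$ in $\T^c$ is also one for the generated $t$-structure on $\T$.

\subsection{Constant families}

Let $X$ be a smooth projective variety and $\Db(X)=\Dqc(X)^c$ its bounded derived category of coherent sheaves. Fix a bounded $t$-structure on $\Db(X)$ with aisle $\U$ and noetherian heart $\C$. Denote by $\overline\C$ the heart of the $t$-structure on $\Dqc(X)$ generated by $\U$.

\begin{proposition} \label{prop:constant} \cite[Theorem 2.6.1]{AP}, \cite[Theorem 3.3.6]{Pol}
For each smooth quasi-projective variety $S$ there is a $t$-structure on $\Db(X\times S)$, with noetherian heart $\C_S$, such that:
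\begin{enumerate}
\item Restriction to an open subset of $S$ is $t$-exact.
\item If $S$ is affine and $p\colon X\times S\to X$ is the projection, then $\E\in\C_S$ if and only if $\mathbf{R}p_*\E\in\overline\C$.
\end{enumerate}
\end{proposition}

In~\cite{Pol} the aisle in $\Dqc(X)$ is defined by the closure operations in Proposition~\ref{prop:SP}(i). It is also assumed there that $\U$ lies between two shifts of the standard aisle, which is automatic for smooth projective $X$; see~\cite{Nee}. For a closed point $s\in S$ we write $\E_s\in\Db(X)$ for the derived fiber of $\E$.

\begin{question}[Generic flatness problem] \label{q:AP} \cite[Problem 3.5.1]{AP}
Given $\E\in\C_S$, is there a non-empty open subset $S_0\subseteq S$ such that $\E_s\in\C$ for all closed points $s\in S_0$?
\end{question}

\subsection{Tilting at infinitely many simple objects}

The next lemma is our tool for producing compact truncations.

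\begin{lemma} \label{lem:tilt}
Let $\D$ be a $k$-linear triangulated category with finite dimensional Hom spaces, equipped with a bounded $t$-structure with aisle $\U$ and noetherian heart $\A$. Let $(W_i\mid i\in I)$ be pairwise non-isomorphic simple objects of $\A$ such that $\Ext^1(W_i,W_l)=0$ for all $i,l\in I$.
\begin{enumerate}
\item The class $\ext(\U\cup\{\Sigma^{-1}W_i\mid i\in I\})$ is the aisle of a bounded $t$-structure. The objects $\Sigma^{-1}W_i$ are simple in its heart $\A'$.
\item If each $E\in\A$ satisfies $\Ext^1(W_i,E)=0$ for almost all $i$, then $\A'$ is noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The finite direct sums of the $W_i$ form a Serre subcategory $\W\subseteq\A$. It is a torsion class because $\A$ is noetherian. The associated tilt~\cite[Proposition I.2.1]{HRS} has the stated aisle. Its heart $\A'$ consists of the objects $E$ whose cohomology with respect to $\A$ lies in degrees $0$ and $1$, with $H^0(E)\in\W^\perp$ and $H^1(E)\in\W$. A short exact sequence $0\to K\to E\to Q\to0$ in $\A'$ gives an exact sequence
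\begin{equation} \label{eq:six}
0\to H^0(K)\to H^0(E)\to H^0(Q)\to H^1(K)\to H^1(E)\to H^1(Q)\to0
\end{equation}
in $\A$. If $H^0(K)\to H^0(E)$ is an isomorphism, then $H^0(Q)$ embeds in $H^1(K)\in\W$, and so $H^0(Q)=0$. For $E=\Sigma^{-1}W_i$ this shows that $K$ and $Q$ are concentrated in degree $1$, and \eqref{eq:six} forces one of them to vanish.

(ii) Let $K_1\subseteq K_2\subseteq\cdots$ be subobjects of $E\in\A'$. The subobjects $H^0(K_n)$ of $H^0(E)$ stabilize. So do the quotients $H^1(E/K_n)$ of $H^1(E)$, which has finite length. We may assume that both sequences are constant. By the observation in (i), $K_{n+1}/K_n\cong\Sigma^{-1}T_n$ with $T_n\in\W$.

Put $F_n=H^0(E/K_n)$. Applying \eqref{eq:six} to $E/K_n\to E/K_{n+1}$, we get an exact sequence $0\to F_n\to F_{n+1}\to T_n\to0$ in $\A$. Since $\Hom(W_i,F_{n+1})=0$ and $\Ext^1(W_i,T_n)=0$, the sequence
\[ 0\la\Hom(W_i,T_n)\la\Ext^1(W_i,F_n)\la\Ext^1(W_i,F_{n+1})\la0 \]
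is exact for each $i$. The number $\sum_i\dim\Ext^1(W_i,F_n)$ is finite by assumption, and it drops whenever $T_n\ne0$. Hence $T_n=0$ for large $n$.
\end{proof}

\section{Finite dimensional representations as points}
\label{sec:reps}

\subsection{A vanishing theorem}

Let $e,f,h$ be the standard basis of $\sltwo$ and $\Omega=h^2+2h+4fe$ the Casimir element. We write $M(a)$ for the Verma module of highest weight $a\in k$, and $V(n)$ for the simple module of dimension $n+1$. The element $\Omega$ acts on them by $a(a+2)$ and $n(n+2)$, respectively.

\begin{notation}
Put $\g=\sltwo\times\sltwo$ and let $U$ be its enveloping algebra. Subscripts $1$ and $2$ refer to the two factors, and $Z=k[\Omega_1,\Omega_2]$ is the center of $U$. For $i\ge1$ we put
\[ V_i=V(i)\boxtimes V(2^i) \qquad\textrm{and}\qquad s_i=(-i-2,\,-2^i-2)\in k^2, \]
and we denote by $\chi_i\colon Z\to k$ the central character of $V_i$.
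\end{notation}

\begin{theorem} \label{thm:vanishing}
Let $M$ be a finitely generated $U$-module. Then for almost all $i$ we have $\Ext^j_U(V_i,M)=0$ for all $j\le3$.
\end{theorem}

The proof needs two lemmas and one standard fact. The fact comes from comparing a filtered module with its associated graded module over $\Sym\g$.

\begin{proposition} \label{prop:auslander} \cite[Chapter 2]{Bj}
Let $\mathfrak{a}$ be a Lie algebra of dimension $d$. Then $U(\mathfrak{a})$ is noetherian of global dimension $d$. For a finitely generated module $M$, the right module $\Ext^b_{U(\mathfrak{a})}(M,U(\mathfrak{a}))$ is finitely generated, has Gelfand--Kirillov dimension at most $d-b$, and vanishes for $b<d-\GK M$.
\end{proposition}

\begin{lemma} \label{lem:dense}
If $0\ne z\in Z$, then $\chi_i(z)\ne0$ for almost all $i$. Likewise, each curve in $\bbA^2$ contains only finitely many of the points $s_i$.
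\end{lemma}

\begin{proof}
Both statements follow once we know that a non-zero polynomial $P\in k[x,y]$ vanishes at only finitely many of the points $(i,2^i)$. After applying a suitable $\mathbb{Q}$-linear map $k\to\mathbb{Q}$ to the coefficients, we may assume that $P$ has rational coefficients. For large $i$, the part of $P$ of highest degree in $y$ then dominates the rest.
\end{proof}

The second lemma is a form of Bernstein's inequality.

\begin{lemma} \label{lem:bernstein}
Let $N$ be a finitely generated left or right $U$-module with $\GK N\le3$. Then $N$ is annihilated by a non-zero element of $Z$.
\end{lemma}

\begin{proof}
The antipode fixes $\Omega_1$ and $\Omega_2$, so we may assume that $N$ is a left module.

We first make an observation. Let $L\supseteq k$ be a field and $P$ a non-zero $L\otimes_kU(\sltwo)$-module on which $\Omega$ acts by a scalar in $L\setminus k$. Then there is $x\in\{e,f,h\}$ such that $P$ is not a torsion $L[x]$-module. Otherwise, for $0\ne v\in P$, the submodule $L[e]L[h]L[f]v$ generated by $v$ would be finite dimensional over $L$, and $\Omega$ would have an eigenvalue $n(n+2)\in k$ on it.

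Suppose now that $N$ is a faithful $Z$-module, and let $K$ be the fraction field of $Z$. As $N$ is finitely generated and $Z$ is central, $P=K\otimes_ZN$ is non-zero. The observation gives $x_1\in\{e_1,f_1,h_1\}$ such that $P'=K(x_1)\otimes_{K[x_1]}P\ne0$. The second factor of $\g$ acts $K(x_1)$-linearly on $P'$. Using the observation again, we find $x_2\in\{e_2,f_2,h_2\}$ such that $P'$ is not torsion over $K(x_1)[x_2]$.

Thus $N$ is not torsion over the polynomial ring in four variables acting through $\Omega_1,\Omega_2,x_1,x_2$. So there is $v\in N$ whose images under the monomials in these four elements are linearly independent. This gives $\GK N\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
The functor $(-)^\vee=\RHom_U(-,U)$ is a duality between perfect complexes of left and of right modules. By Proposition~\ref{prop:auslander} we have $V_i^\vee\cong\Sigma^{-6}V_i'$ for a right module $V_i'$, and $Z$ acts on $V_i'$ through $\chi_i$. Therefore
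\[ \Ext^j_U(V_i,M)\cong\Hom(M^\vee,\Sigma^{j-6}V_i'). \]
Put $N^b=H^b(M^\vee)$ for $0\le b\le6$. The right hand side vanishes provided that $\Ext^{j+b-6}_{U^{\mathrm{op}}}(N^b,V_i')=0$ for all $b$.

Let $j\le3$. For $b\le2$ the exponent $j+b-6$ is negative. For $b\ge3$ we have $\GK N^b\le3$, so by Lemma~\ref{lem:bernstein} there is $0\ne z\in Z$ annihilating $N^3,\dots,N^6$. This element acts on the corresponding Ext groups both by zero and by $\chi_i(z)$. By Lemma~\ref{lem:dense}, they vanish for almost all $i$.
\end{proof}

\subsection{Verma modules}

Next we record some explicit Ext groups.

\begin{lemma} \label{lem:verma}
The following hold for all $i,l\ge1$.
\begin{enumerate}
\item $\Ext^1_U(V_i,V_l)=0$. If $i\ne l$, then $\Ext^j_U(V_i,V_l)=0$ for all $j$.
\item Let $s=(a_1,a_2)\in k^2$ and $M_s=M(a_1)\boxtimes M(a_2)$. Then $\Ext^j_U(V_i,M_s)=0$ for $j\le1$, and $\Ext^2_U(V_i,M_s)\ne0$ if and only if $s=s_i$.
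\item Let $N=U/(Ue_1+Ue_2)$. Then $\Ext^j_U(V_i,N)=0$ for $j\le3$, and $\Ext^4_U(V_i,N)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from Weyl's theorem and the fact that the $\chi_i$ are distinct.

(ii) By the K\"unneth formula it suffices to show that, over $\sltwo$, we have $\Hom(V(n),M(a))=0$, and that $\Ext^1(V(n),M(a))\ne0$ precisely for $a=-n-2$. The first claim holds because $f$ acts injectively on $M(a)$. For the second, the action of $\Omega$ leaves only $a=-n-2$ and $a=n$ to consider. The sequence $0\to M(-n-2)\to M(n)\to V(n)\to0$ does not split, which settles the first value.

Consider an extension $0\to M(n)\to P\to V(n)\to0$, and let $w$ be a highest weight vector of $M(n)$. Lift a highest weight vector of $V(n)$ to $v\in P$ of generalized weight $n$. Then $ev=0$ and $(h-n)v=cw$ for some $c\in k$. Moreover, $f^{n+1}v$ is a multiple of $f^{n+1}w$. After adding a multiple of $w$ to $v$ we have $f^{n+1}v=0$, and so
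\[ 0=ef^{n+1}v=(n+1)f^n(h-n)v=(n+1)c\,f^nw. \]
Hence $c=0$, and $v$ splits the extension.

(iii) By Proposition~\ref{prop:auslander}, $\RHom(V(n),U(\sltwo))\cong\Sigma^{-3}V'$ for a non-zero finite dimensional right module $V'$. So $\RHom(V(n),U(\sltwo)/U(\sltwo)e)$ is the cone of the nilpotent endomorphism $e$ of $\Sigma^{-3}V'$. Its cohomology is non-zero exactly in degrees $2$ and $3$. Now apply the K\"unneth formula.
\end{proof}

\subsection{Homogenization}

Let $R$ be the graded algebra generated in degree one by $\g$ and a central element $t$, subject to $xy-yx=[x,y]t$ for $x,y\in\g$; see~\cite{LV}. The element $t$ is regular, $R/tR=\Sym\g$, and $R[t^{-1}]\cong U[t,t^{-1}]$. Hence $R$ is a noetherian Artin--Schelter regular algebra of dimension $7$ and Gorenstein parameter $7$.

Let $\Q$ be the category of finitely generated graded left $R$-modules modulo the finite dimensional ones. It is a noetherian abelian category. We write $\pi$ for the quotient functor and put $\OO(j)=\pi R(j)$.

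\begin{proposition} \label{prop:qgr} \cite[Proposition 7.2]{AZ}, \cite[\S2]{Orl09}
\begin{enumerate}
\item For finitely generated graded modules $N$ and $M$, the group $\Ext^j_\Q(\pi N,\pi M)$ is the direct limit of the degree zero parts of $\Ext^j_R(N_{\ge n},M)$.
\item The objects $\OO(-6),\dots,\OO$ form a full strong exceptional collection in $\Db(\Q)$. If $T$ is their sum and $\Lambda=\End(T)$, then $\RHom(T,-)$ identifies $\Db(\Q)$ with $\DLam^c$.
\end{enumerate}
\end{proposition}

For $E=\pi M$, let $E^\circ=M[t^{-1}]_0$. This is a finitely generated $U$-module. Conversely, a finite dimensional $U$-module $V$ gives a graded $R$-module $\widetilde V=V\otimes k[t]$, on which $x\in\g$ acts by $x\otimes t$.

\begin{lemma} \label{lem:compare}
Let $V$ be a finite dimensional $U$-module. Then
\[ \Ext^j_\Q(\pi\widetilde V,E)\cong\Ext^j_U(V,E^\circ) \]
for all $E\in\Q$ and all $j$. If $V$ is simple, then so is $\pi\widetilde V$.
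\end{lemma}

\begin{proof}
Let $E=\pi M$. We have $\widetilde V_{\ge n}=t^n\widetilde V\cong\widetilde V(-n)$, and these isomorphisms turn the inclusions into multiplication by $t$. So the direct limit in Proposition~\ref{prop:qgr}(i) is the degree zero part of $\Ext^j_R(\widetilde V,M)[t^{-1}]$. As $R$ is noetherian and $t$ is central, Ext commutes with inverting $t$. Finally, graded $R[t^{-1}]$-modules are equivalent to $U$-modules.

The homogeneous components of a graded submodule of $\widetilde V$ form an increasing chain of subspaces of $V$, which stabilizes at a $U$-submodule. This proves the last claim.
\end{proof}

From now on we write $V_i$ also for the simple object $\pi\widetilde V_i$ of $\Q$.

\section{Perverse $t$-structures and perfect complexes}
\label{sec:perverse}

We identify $\D=\Db(\Q)$ with the category of compact objects of $\DLam$. Cohomology in this section is taken with respect to the heart $\Q$.

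\begin{definition}
For $r\ge0$, the \emph{$r$-th perverse $t$-structure} is the $t$-structure on $\DLam$ generated by
\[ \clS_r=\{\Sigma^jE\mid E\in\Q,\ j\ge0\}\cup\{\Sigma^{-j}V_i\mid i\ge1,\ j\le r\}. \]
\end{definition}

It exists for every $r$ by Proposition~\ref{prop:SP}. We can say exactly when it is visible on compact objects.

\begin{theorem} \label{thm:perverse}
The $r$-th perverse $t$-structure restricts to $\D$ if and only if $r\le4$. In that case the restriction is bounded, and its heart $\A_r$ has the following properties.
\begin{enumerate}
\item An object $E\in\Q$ lies in $\A_r$ if and only if $\Ext^j_U(V_i,E^\circ)=0$ for all $i\ge1$ and all $j<r$.
\item $\A_r$ is noetherian if and only if $r\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show by induction on $r\le4$ that $\ext\clS_r$ is the aisle of a bounded $t$-structure on $\D$, that the $\Sigma^{-r}V_i$ are simple in its heart $\A_r$, and that $\A_r$ is noetherian if $r\le3$. For $r=0$ we have $\A_0=\Q$.

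Assume the claim for some $r\le3$. By Lemmas~\ref{lem:verma}(i) and~\ref{lem:compare}, we may apply Lemma~\ref{lem:tilt}(i) to the objects $W_i=\Sigma^{-r}V_i$ of $\A_r$. The resulting aisle is $\ext\clS_{r+1}$. Suppose in addition that $r\le2$, and let $E\in\A_r$. Since $E\in(\Sigma\clS_r)^\perp$, its cohomology lies in degrees $\ge0$. So $\Ext^1(W_i,E)=\Ext^{r+1}(V_i,E)$ is filtered by subquotients of the groups $\Ext^{r+1-q}(V_i,H^q(E))$ with $q\ge0$. These vanish for almost all $i$ by Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:compare}. Hence $\A_{r+1}$ is noetherian by Lemma~\ref{lem:tilt}(ii), and the induction is complete.

An object $E\in\Q$ always lies in $\ext\clS_r$. So it lies in $\A_r$ exactly when it belongs to $(\Sigma\clS_r)^\perp$, which is the condition in (i).

For the negative statements, let $E=\pi(R/(Re_1+Re_2))$, so that $E^\circ$ is the module $N$ from Lemma~\ref{lem:verma}(iii). Then $E\in\A_4$ by (i), and each of the pairwise non-isomorphic simple objects $\Sigma^{-4}V_i$ embeds in $E$. Thus $\A_4$ is not noetherian.

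Finally, let $r\ge5$ and suppose that the $t$-structure restricts to $\D$. By Proposition~\ref{prop:SP}(ii), there is a triangle $A\to E\to B\to\Sigma A$ in $\D$ with $A\in\ext(\Sigma\clS_r)$ and $B\in(\Sigma\clS_r)^\perp$. The cohomology of $B$ lies in degrees $\ge0$, and hence so does that of $A$. On the other hand, $H^q(A)$ is a finite direct sum of objects $V_l$ for every $q\ge0$. Indeed, this is true for the objects of $\Sigma\clS_r$, and such sums form a Serre subcategory of $\Q$. By Lemma~\ref{lem:verma}(i), $\Ext^4(V_i,A)=0$ for almost all $i$. Also $\Ext^4(V_i,B)=0$ for all $i$, because $\Sigma^{-4}V_i\in\Sigma\clS_r$. This contradicts $\Ext^4(V_i,E)\ne0$.
\end{proof}

\section{Passing to a projective variety}
\label{sec:geom}

\subsection{Geometric realization}

Orlov proved that a category with a full exceptional collection embeds in the derived category of an iterated projective bundle~\cite[Theorem 5.8]{Orl16}. We also need the complement to be generated by an exceptional collection, so we include a proof along his lines.

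\begin{proposition} \label{prop:orlov}
Let $\Lambda$ be the endomorphism algebra of the sum of a strong exceptional collection $P_1,\dots,P_n$. Then there are an iterated projective bundle $X$ over a point and a full exceptional collection
\[ G_1,\dots,G_n,N_1,\dots,N_m \]
in $\Db(X)$, such that $G=\bigoplus G_i$ satisfies $\End(G)\cong\Lambda$ and $\Ext^j(G,G)=0$ for $j\ne0$.
\end{proposition}

\begin{proof}
We use induction on $n$, taking a point for $n=1$. Let $Y$ and $G'=\bigoplus_{i<n}G_i'$ be a solution for $\Lambda'=\End(P')$, where $P'=\bigoplus_{i<n}P_i$. The functor $\RHom(G',-)$ identifies the thick subcategory generated by $G'$ with the perfect complexes over $\Lambda'$. Since $\Lambda'$ has finite global dimension, there is $K\in\Db(Y)$ such that $\RHom(G',K)$ is the $\Lambda'$-module $\Hom(P',P_n)$.

Represent $K$ by a complex of vector bundles in degrees $[a,b]$. If $a<b$, pull it back to $Y\times\bbP^1$. The surjection $K^b\boxtimes\OO(-1)^2\to K^b\boxtimes\OO$ defines a chain map
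\[ \Sigma^{-b}\big(K^b\boxtimes\OO(-1)^2\big)\la K\boxtimes\OO. \]
The last differential of its cone is surjective, so the cone is quasi-isomorphic to a complex of vector bundles in degrees $[a,b-1]$. Its derived direct image on $Y$ is still $K$, because $\OO(-1)$ has no cohomology.

Repeating this, we obtain a projection $q\colon Y_1=Y\times(\bbP^1)^c\to Y$, a vector bundle $F$ on $Y_1$ and an integer $d$ such that $\mathbf{R}q_*\Sigma^dF\cong K$. By taking one more factor $\bbP^1$ and adding $\OO\boxtimes\OO(-1)^2$, we may assume that $F$ has rank at least $2$.

Let $\rho\colon X\to Y_1$ be the projective bundle with $\rho_*\OO_\rho(1)=F$. Put $G_i=\rho^*q^*G_i'$ for $i<n$ and $G_n=\Sigma^d\OO_\rho(1)$. The functor $\rho^*q^*$ is fully faithful, and we have
\[ \RHom(\rho^*q^*G',G_n)\cong\Hom(P',P_n),\qquad \RHom(G_n,\rho^*q^*G')=0. \]
The second equality holds since $\mathbf{R}\rho_*\OO_\rho(-1)=0$. As $\RHom(G_n,G_n)=k$, the object $G$ has the required Ext algebra.

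By the projective bundle formula, $\Db(Y_1)$ has a full exceptional collection containing the $q^*G_i'$ in their given order, and another one containing $\OO_{Y_1}$. In the decomposition
\[ \Db(X)=\big\langle\rho^*\Db(Y_1),\ \rho^*\Db(Y_1)\otimes\OO_\rho(1),\ \dots\big\rangle \]
we use the first collection for the first component and the second for the others. Up to a shift, this gives a full exceptional collection with $G_1,\dots,G_n$ as a subsequence. It remains to mutate the other members to the right of the $G_i$.
\end{proof}

The dg endomorphism algebra of $G$ is quasi-isomorphic to $\Lambda$. So $G$ can be represented by a complex of quasi-coherent sheaves with an action of $\Lambda$; see~\cite{Kel}. This gives a fully faithful functor
\[ \Psi=-\otimes^{\mathbf{L}}_\Lambda G\colon\DLam^c\la\Db(X) \]
whose image is generated by $G_1,\dots,G_n$.

\subsection{Gluing}

We now extend $t$-structures along $\Psi$.

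\begin{proposition} \label{prop:glue}
In the situation of Proposition~\ref{prop:orlov}, consider a bounded $t$-structure on $\DLam^c$ with aisle $\U_0$ and noetherian heart $\A$. After shifting the $N_l$ suitably,
\[ \U=\ext\big(\Psi(\U_0)\cup\{\Sigma^jN_l\mid j\ge0,\ 1\le l\le m\}\big) \]
is the aisle of a bounded $t$-structure on $\Db(X)$ with noetherian heart $\C$. Moreover, $\Psi(E)\in\C$ if and only if $E\in\A$.
\end{proposition}

\begin{proof}
We use~\cite[Lemma 2.1]{CP}. It says the following about a semi-orthogonal decomposition $\langle\D_1,\D_2\rangle$ with $\Hom(\D_2,\D_1)=0$. If $\A_1\subseteq\D_1$ and $\A_2\subseteq\D_2$ are hearts of bounded $t$-structures and $\Ext^j(\A_1,\A_2)=0$ for $j\le0$, then there is a $t$-structure whose aisle and coaisle consist of the objects with both components in the given aisles and coaisles.

This $t$-structure is bounded, and its aisle is the extension closure of the two given aisles. The two projections are exact on its heart, and they jointly detect zero objects. Hence the heart is noetherian if $\A_1$ and $\A_2$ are.

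We add the objects $N_l$ one at a time. At each step, $\D_1$ is generated by an exceptional collection and $\D_2$ is generated by $N_l$, with $\A_2=\add N_l$. The inclusion of $\D_1$ has a right adjoint $\gamma$, and $\Ext^j(A,N_l)\cong\Ext^j(A,\gamma N_l)$ for $A\in\A_1$. Since the $t$-structure on $\D_1$ is bounded, these groups vanish for $j\ll0$, uniformly in $A$. So the hypothesis holds after a shift of $N_l$.
\end{proof}

\section{The failure of generic flatness}
\label{sec:main}

We apply Propositions~\ref{prop:orlov} and~\ref{prop:glue} to the algebra $\Lambda$ from Proposition~\ref{prop:qgr} and the heart $\A_3$ from Theorem~\ref{thm:perverse}. This fixes a smooth projective variety $X$ and a bounded $t$-structure on $\Db(X)$ with aisle $\U$ and noetherian heart $\C$.

\begin{theorem} \label{thm:main}
There is an object $\E\in\C_{\bbA^2}$ such that, for each closed point $s\in\bbA^2$,
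\[ \E_s\notin\C \quad\Longleftrightarrow\quad s=(-i-2,\,-2^i-2)\textrm{ for some }i\ge1. \]
These points are Zariski dense, so Question~\ref{q:AP} has a negative answer.
\end{theorem}

The family is obtained from the standard resolutions of Verma modules. For $\nu=1,2$, let $R_\nu\subseteq R$ be the subalgebra generated by $t,e_\nu,f_\nu,h_\nu$, so that $R=R_1\otimes_{k[t]}R_2$. Let $a_\nu$ be a variable of degree zero. Consider the complex $L_\nu$ of graded left $R_\nu\otimes k[a_\nu]$-modules
\[ R_\nu(-2)\otimes k[a_\nu]\overset{\partial_2}\la R_\nu(-1)^2\otimes k[a_\nu]\overset{\partial_1}\la R_\nu\otimes k[a_\nu], \]
placed in degrees $-2,-1,0$, where
\[ \partial_2(w)=\big(w(h_\nu-(a_\nu+2)t),\ -we_\nu\big),\qquad \partial_1(u,v)=ue_\nu+v(h_\nu-a_\nu t). \]
The relation $h_\nu e_\nu-e_\nu h_\nu=2e_\nu t$ gives $\partial_1\partial_2=0$.

Put $B=k[a_1,a_2]$ and $L=L_1\otimes_{k[t]}L_2$. For $0\le j\le4$, the term of $L$ in degree $-j$ is a finite direct sum of copies of $R(-j)\otimes B$. For $s\in k^2$, let $L_s$ be the specialization of $L$ at $s$, and put $E_s=\pi L_s\in\D$.

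\begin{lemma} \label{lem:family}
For each $s\in k^2$ we have $E_s\in\Q$ and $E_s^\circ\cong M_s$.
\end{lemma}

\begin{proof}
The complex $L_s/tL_s$ is the Koszul complex of the regular sequence $e_1,h_1,e_2,h_2$ in $\Sym\g$. So $t$ acts surjectively on $H^q(L_s)$ for $q<0$. These are finitely generated graded modules, and hence they vanish. Setting $t=1$ in the presentation of $H^0(L_s)$ gives the usual presentation of $M_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the complex of finitely generated projective $\Lambda\otimes B$-modules obtained from $L$ by replacing $R(-j)\otimes B$ with $\Hom(T,\OO(-j))\otimes B$. This makes sense because $\OO,\dots,\OO(-4)$ are summands of $T$. Put
\[ \E=P\otimes_\Lambda G, \]
viewed as a complex of sheaves on $X\times\bbA^2$, where $\bbA^2=\operatorname{Spec}B$. The brutal filtration of $P$ shows that $\E$ is a finite extension of the objects $\Sigma^j\Psi(\OO(-j))\boxtimes\OO_{\bbA^2}$ with $0\le j\le4$. In particular $\E\in\Db(X\times\bbA^2)$. By construction, $\E_s\cong\Psi(E_s)$.

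By Proposition~\ref{prop:glue}, $\E_s\in\C$ if and only if $E_s\in\A_3$. By Theorem~\ref{thm:perverse}(i) and Lemma~\ref{lem:family}, this means that $\Ext^j_U(V_i,M_s)=0$ for all $i$ and all $j\le2$. According to Lemma~\ref{lem:verma}(ii), this fails precisely when $s$ is one of the points $s_i$. They are dense by Lemma~\ref{lem:dense}.

It remains to prove that $\E\in\C_{\bbA^2}$. By Proposition~\ref{prop:constant}(ii), we must show that $\mathbf{R}p_*\E\in\overline\C$. This object is a finite extension of coproducts of the objects $\Sigma^j\Psi(\OO(-j))\in\U$. So it lies in the aisle generated by $\U$, by Proposition~\ref{prop:SP}(i).

Membership in the coaisle can be tested on generators. The aisle $\U$ is the closure under extensions and summands of the non-negative suspensions of the objects
\[ \Psi(E)\ \ (E\in\Q),\qquad \Sigma^{-3}\Psi(V_i)\ \ (i\ge1),\qquad N_l\ \ (1\le l\le m). \]
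We must therefore show, for each $A$ in this list, that
\[ C_A=\RHom_X(A,\mathbf{R}p_*\E)\cong\RHom_{X\times\bbA^2}(p^*A,\E) \]
has no cohomology in negative degrees. This is a perfect complex of $B$-modules, and its derived fiber at a closed point $s$ is $\RHom_X(A,\Psi(E_s))$. If that fiber has cohomology only in degrees $\ge c$, then near $s$ we can represent $C_A$ by a complex of free modules in degrees $\ge c$.

For $A=N_l$, all the fibers vanish. For $A=\Psi(E)$ with $E\in\Q$, all the fibers lie in degrees $\ge0$, since $E_s\in\Q$. This settles these two cases.

For $A=\Sigma^{-3}\Psi(V_i)$, the fiber at $s$ is $\Sigma^3\RHom_U(V_i,M_s)$. By Lemma~\ref{lem:verma}(ii), it lies in degrees $\ge-1$ for all $s$, and in degrees $\ge0$ for $s\ne s_i$. Hence $H^q(C_A)=0$ for $q<-1$. The module $H^{-1}(C_A)$ is locally a submodule of a free module, and it is supported at the single point $s_i$. So it vanishes as well.
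\end{proof}

There are two immediate consequences. The first says that the positive result for curves is the best possible for this heart.

\begin{corollary} \label{cor:anybase}
Let $S$ be a smooth quasi-projective variety of dimension at least $2$. Then there is $\E'\in\C_S$ such that the closed points $s$ with $\E'_s\notin\C$ are dense in $S$.
\end{corollary}

\begin{proof}
By generic smoothness, there are a non-empty affine open subset $S_0\subseteq S$ and a smooth morphism $\varphi\colon S_0\to\bbA^2$. The last part of the proof of Theorem~\ref{thm:main} applies to the pullback $\E_0$ of $\E$. Indeed, the complexes $C_A$ are only tensored with a flat $B$-algebra. So $\E_0\in\C_{S_0}$.

Extend $\E_0$ to an object of $\Db(X\times S)$, and let $\E'\in\C_S$ be its zeroth cohomology. By Proposition~\ref{prop:constant}(i), $\E'$ restricts to $\E_0$. As $\varphi$ is open, the preimage of $\{s_i\mid i\ge1\}$ is dense.
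\end{proof}

The second concerns Lieblich's algebraic stack $\mathcal{M}$ of complexes on $X$ without negative self-extensions~\cite{Lie}.

\begin{corollary}
There is no open substack of $\mathcal{M}$ whose $k$-points are the objects of the noetherian heart $\C$.
\end{corollary}

\begin{proof}
The fibers $\E_s\cong\Psi(E_s)$ have no negative self-extensions, because $E_s\in\Q$. So $\E$ defines a morphism $\bbA^2\to\mathcal{M}$. The closed points mapping to objects of $\C$ form a non-empty set with dense complement, which is not open.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} says nothing about hearts of Bridgeland stability conditions, because $\C$ carries no stability function. To see this, let $V_0\in\Q$ correspond to the trivial $\g$-module. It lies in $\A_3$, as its central character differs from all the $\chi_i$. The class of a graded $R$-module in the Grothendieck group is determined by its Hilbert series, so $[V_1]=6[V_0]$. Thus $\Psi(\Sigma^{-3}V_1\oplus V_0^6)$ is a non-zero object of $\C$ with class zero.

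It follows from Theorem~\ref{thm:main} that a proof of generic flatness for all noetherian hearts of stability conditions would have to use the central charge, and not the noetherian property alone.
\end{remark}

\end{document}
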